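\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\eb}{{\bar\varepsilon}}
\newcommand{\dl}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\HS}{{\cal H}_S}
\newcommand{\Ho}{{\cal H}_1}
\newcommand{\K}{{\cal K}}
\newcommand{\bD}{{\bf D}}
\newcommand{\sD}{{\sf D}}
\newcommand{\bd}{{\bf d}}
\newcommand{\bg}{{\bf g}}
\newcommand{\Ul}{U^{(\lambda)}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{\bf A SHORT PROOF OF THE STOCHASTIC GOLDEN RULE\\ FOR THE LOW DENSITY LIMIT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Accardi, Pechen and Volovich which describes a test
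particle in a dilute Bose gas, without rotating wave approximation, by a normally ordered white
noise equation. We show directly that the microscopic evolution converges to the solution of this
equation. The proof uses a field of the Fock-anti-Fock representation which commutes with the
dynamics. This field reduces the problem to the scattering of one particle, so that no iterated
series, diagrams or limit algebra are needed. The result holds for all kinetic times, covers the
exact Gibbs dynamics, and includes convergence to the quantum Langevin equation.
\end{abstract}

\noindent{\it Keywords}: low density limit, quantum stochastic equations, wave operator

\section{Introduction}

An atom in a gas of small fugacity $\xi$ meets a gas particle about once in a time $1/\xi$, while
a collision lasts a time of order one. On the long time scale one therefore expects a Markovian
evolution, determined by the scattering of a single particle. D\"umcke~\cite{Du} proved this for
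the reduced dynamics on a short kinetic time interval, using the BBGKY hierarchy. Frigerio and
Maassen~\cite{FM} conjectured that the full evolution is driven by a quantum Poisson process.
Accardi and Lu~\cite{AL} proved convergence of its matrix elements in collective vectors by
estimating the iterated series; see also~\cite{RAS} and Part~III of~\cite{ALV}.

Accardi, Pechen and Volovich found the limiting equation by a white noise calculation, the
stochastic golden rule, first with the rotating wave approximation~\cite{APV1} and then without
it~\cite{APV}. The main theorem of~\cite{APV} (Sec.~7 there) is the normally ordered
equation~(\ref{no}) below. Its derivation passes through a limit algebra of quadratic fields, a
representation of that algebra, and a system of causal commutator equations. The coefficients are
then matched with the $T$-operator by resumming a series. To conclude that the microscopic
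evolution converges, one must add the estimates of~\cite{ALV}. Pechen~\cite{P1,P2} shortened the
algebraic part, but his passage to the limit still goes order by order, through a classification
of diagrams. The related theorem of Gough~\cite{G2} for the Fock vacuum also sums diagrams, and
requires a small scattering term.

The present proof does not expand the evolution operator. In the Fock-anti-Fock representation
there is a field $c(y)$ which commutes with all observables of the gas~\cite{AW}, and hence with
the dynamics. When the Hamiltonian acts on a collective vector, it produces a factor $c^+(y)$ to
leading order. We move $c(y)$ through the evolution operator to the initial vector, where it
creates one incoming particle. This particle travels freely until its collision, and then scatters
as if it were alone. The result is a closed differential equation for the matrix elements, whose
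coefficient is the $T$-operator. This is the whole many-body argument, and it occupies
Sec.~\ref{s:rule}.

The results are:

(i) convergence of the microscopic evolution to the solution of~(\ref{no}), for all kinetic times
and with no assumption that a Born series converges (Theorem~\ref{t:main});

(ii) the normal ordering theorem as it is literally stated in~\cite{APV}
(Theorem~\ref{t:no}), which takes a few lines and is not used in the proof of (i);

(iii) the expression of the coefficients and the drift through the $T$-operator
(Lemma~\ref{l:T});

(iv) convergence of the Heisenberg evolution to the solution of the Langevin equation
(Theorem~\ref{t:L}).

Several tools are borrowed. Collective squeezed vectors were used for this problem by Rudnicki,
Alicki and Sadowski~\cite{RAS}. The proof of (ii) combines the shifted noise of~\cite{FM} with the
ordering rule of Gough~\cite{G1}. The wave operator is constructed by Cook's method~\cite{C}, and
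Gronwall bounds on the particle number are familiar from mean field theory~\cite{RS}. No limit
theorem or estimate from the low density literature is used.

Sections~2--5 fix the model, the limiting equation and the collective vectors.
Section~\ref{s:rule} derives the equation for matrix elements, and Sec.~\ref{s:T} computes its
coefficient. The limit is taken in Sec.~\ref{s:lim}, and Sec.~\ref{s:L} treats observables.

\section{The Model}

We keep the setting of~\cite{APV}. The system has a separable Hilbert space $\HS$ and a
Hamiltonian $H_S=\sum_ke_kP_k$ with distinct eigenvalues $e_k$. A gas particle has a Hilbert space
$\Ho$ and a Hamiltonian $H_1$ which is bounded below. Put $S_s=e^{isH_1}$ and
$L=e^{-\beta H_1/2}$. The gas is in the Gibbs state $\varphi^{(\xi)}$ with inverse temperature
$\beta$ and fugacity $\xi=\la^2$. With $\eb=1-\ep$, the interaction is
\[
 V=\sum_{\ep=0,1}D_\ep\otimes A^+(g_\ep)A(g_\eb),\qquad D_0=D\in{\bf B}(\HS),\quad D_1=D^*.
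\]
We assume that
\begin{equation}\label{A1}
 \langle g_0,S_sg_1\rangle=0\quad(s\in\mathbb R),\qquad
 \int|\langle g_\ep,S_sg_\ep\rangle|\,ds<\infty .
\end{equation}
The first condition follows from the disjointness of energy supports assumed in~\cite{APV}. The
second is the usual decay condition, stated in~\cite{APV1} and implicit in~\cite{APV}.

Let ${\cal F}=\Gamma(\Ho)\otimes\Gamma(\Ho^\iota)$, where $\Ho^\iota$ is the conjugate space. We
write $\Phi_0$ for the vacuum, $N$ for the total number operator plus one, and $A(x)$, $C(y)$ for
the annihilators of the two factors. Thus $C(y)$ is linear in $y$ and
$[C(y),C^+(x)]=\langle x,y\rangle$. The fields
\[
 a(x)=A(x)+\la C^+(Lx),\qquad c(y)=C(y)+\la A^+(Ly)
\]
satisfy
\begin{equation}\label{ac}
 [a(x),c(y)]=[a^+(x),c(y)]=0 .
\end{equation}
Fix $\theta\in\{0,1\}$. For small $\la$ put $x_\ep=x_\ep(s)=S_s(1-\theta\la^2L^2)^{-1/2}g_\ep$,
$D_\ep(s)=e^{isH_S}D_\ep e^{-isH_S}$ and
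\[
 H_\la(s)=\sum_\ep D_\ep(s)\otimes q_\ep(s),\qquad
 q_\ep=a^+(x_\ep)a(x_\eb)-(1-\theta)\la^2C^+(Lx_\eb)C(Lx_\ep).
\]
For $\theta=1$ this is exactly the evolved interaction in the Araki--Woods representation of
$\varphi^{(\xi)}$. For $\theta=0$ it is the truncated Hamiltonian studied in~\cite{APV}. We treat
the two cases together. Note that $q_\ep^*=q_\eb$ and
\begin{equation}\label{comm}
 [q_\ep,A^+(y)]=\langle x_\eb,y\rangle\,a^+(x_\ep),\qquad
 [q_\ep,c(y)]=(1-\theta)\la^2\langle Lx_\eb,y\rangle\,C(Lx_\ep).
\end{equation}

The evolution operator solves $\partial_s\Ul_s=-iH_\la(s)\Ul_s$, $\Ul_0=1$. It is unitary and
preserves ${\cal D}=\bigcap_p{\rm Dom}\,N^p$ (see the Appendix), and all calculations with fields
take place on $\cal D$. The letters $s,u$ denote microscopic times, and $t=\la^2s$ is the kinetic
time.

\section{Energy Representation}

By~(\ref{A1}) the spectral measure of $g_\ep$ has a bounded continuous density. For $z\in\Ho$ let
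$\langle g_\ep,P_Ez\rangle$ be the integrable function defined by
$\langle g_\ep,S_sz\rangle=\int e^{isE}\langle g_\ep,P_Ez\rangle dE$. For ${\rm Im}\,\zeta\ge0$
and real $E$ put
\begin{gather*}
 \ga_\ep(\zeta)=\int_{-\infty}^0\langle g_\ep,S_sg_\ep\rangle e^{-is\zeta}ds,\qquad
 \sigma_\ep(E)=2\,{\rm Re}\,\ga_\ep(E)=2\pi\langle g_\ep,P_Eg_\ep\rangle,\\
 n_\ep(E)=1/\mu_\ep(E)=\langle g_\ep,P_EL^2g_\ep\rangle .
\end{gather*}
Let $\Omega$ be the group generated by the Bohr frequencies. For $X\in{\bf B}(\HS)$ and
$\om\in\Omega$ put $X_\om=\sum_{e_m-e_k=\om}P_kXP_m$. On
$\HS\otimes\mathbb C^2\otimes\ell^2(\Omega)$ consider
\[
 \bD=\begin{pmatrix}0&\sD\\ \sD^*&0\end{pmatrix},\quad \sD_{\om,\om'}=D_{\om-\om'},\qquad
 \ga(\zeta)={\rm diag}\,\bigl(\ga_\ep(\zeta+\om)\bigr)_{\ep,\om},\qquad \sigma=\ga+\ga^* .
\]
This space is the orthogonal sum of the ranges of the isometries
$I_e=\sum_kP_k\otimes1\otimes|e-e_k\rangle$, $e\in e_0+\Omega$, defined on
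$\HS\otimes\mathbb C^2$. The definitions give
\begin{equation}\label{Ie}
 \bD I_e=I_e\bd,\qquad \ga(\zeta)I_e=I_e\ga^S(\zeta+e),
\end{equation}
where $\bd=\bigl(\begin{smallmatrix}0&D\\ D^*&0\end{smallmatrix}\bigr)$ and
$\ga^S(\zeta)={\rm diag}\,(\ga_\ep(\zeta-H_S))_\ep$. In particular $\bD$ is bounded and
self-adjoint.

The diagonal blocks of $(\ga\bD)^2$ are the operators $T_0=\ga_0\sD\ga_1\sD^*$ and
$T_1=\ga_1\sD^*\ga_0\sD$ of~\cite{APV}. As in that paper, we assume that
\begin{equation}\label{A2}
 1+T_0(E)\ \hbox{ and }\ 1+T_1(E)\ \hbox{ are invertible for every real }E,
\end{equation}
meaning that they have bounded inverses. Its further assumption, that the Neumann series converge,
is not needed. Since $(1-i\ga\bD)(1+i\ga\bD)=1+(\ga\bD)^2$, we can define
\begin{equation}\label{R}
 R=-i\bD(1+i\ga\bD)^{-1}=
 \begin{pmatrix}-\sD(1+T_1)^{-1}\ga_1\sD^*&-i\sD(1+T_1)^{-1}\\
 -i\sD^*(1+T_0)^{-1}&-\sD^*(1+T_0)^{-1}\ga_0\sD\end{pmatrix}.
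\end{equation}
The entries $R^{\ep,\ep'}_{\om,\om'}(E)$ are the coefficients defined in Sec.~7 of~\cite{APV}.

The function $(1+i\ga(E)\bD)^{-1}$ is norm continuous. If $\Omega=\{0\}$, it tends to $1$ at
infinity. Otherwise its norm is periodic, because a translation of $\ell^2(\Omega)$ commutes with
$\bD$ and shifts the argument of $\ga$. So it is bounded. Since $\ga(E+i\eta)\to\ga(E)$ uniformly
as $\eta\downarrow0$, also $R(E+i\eta)\to R(E)$ uniformly.

Finally, $R=-i\bD(1+\ga R)=-i(1+R\ga)\bD$. Hence $(1+\ga R)^*R$ and $R(1+R\ga)^*$ are
skew-adjoint, that is,
\begin{equation}\label{opt}
 R+R^*+R^*\sigma R=0=R+R^*+R\sigma R^* .
\end{equation}

\section{The Master Space and the Normally Ordered Equation}

Let $\K$ be the Hilbert space of families $f=(f_{\ep\om,\ep'}(E))$ with
\[
 \|f\|^2=\sum_{\ep,\om,\ep'}\int dE\,n_{\ep'}(E)\sigma_\ep(E+\om)|f_{\ep\om,\ep'}(E)|^2 .
\]
In the notation of~\cite{APV}, $f$ is the vector
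$\sum\int dE\,f_{\ep\om,\ep'}(E)(|g_\ep\rangle\langle P_Eg_{\ep'}|)_\om$, and $\K$ is the part of
$\bigoplus_\om K_\om$ which is coupled to the system. The master space is
$\Gamma(L^2(\mathbb R_+;\K))$. The white noise acts on its exponential vectors $\psi(f)$ by
\[
 B_{\ep,\ep'}(E,\om,t)\psi(f)=n_{\ep'}(E)\sigma_\ep(E+\om)f_{\ep\om,\ep'}(t,E)\,\psi(f).
\]
Let $b_{\ep'}(E,t)$ be the column, indexed by $(\ep,\om)$, with entries
$B_{\ep,\ep'}(E,\om,t)+n_{\ep'}(E)\dl_{\ep,\ep'}\dl_{\om,0}$. With the arguments $E,t$ suppressed,
the normally ordered equation of~\cite{APV} is
\begin{align}
 \partial_tU_t&=\sum_{\ep_1,\ep_2}\int dE\Bigl[\sum_{\om,\om',\ep}
 R^{\ep_1,\ep_2}_{\om,\om'}\mu_\ep B^+_{\ep_1,\ep}(\om)U_tB_{\ep_2,\ep}(\om')
 +\dl_{\ep_1,\ep_2}n_{\ep_1}R^{\ep_1,\ep_1}_{0,0}U_t\nonumber\\
 &\hspace{6em}+\sum_\om\Bigl(R^{\ep_1,\ep_2}_{\om,0}B^+_{\ep_1,\ep_2}(\om)U_t
 +R^{\ep_2,\ep_1}_{0,\om}U_tB_{\ep_1,\ep_2}(\om)\Bigr)\Bigr]\nonumber\\
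 &=\sum_\ep\int dE\,\mu_\ep\,b^+_\ep R\,U_t\,b_\ep,\qquad U_0=1.\label{no}
\end{align}

We use the following theorem of quantum stochastic calculus (\cite{HP}; for separable $\K$ see
Sec.~27 of~\cite{Pa}). Let $G$ be a bounded operator on $\HS\otimes(\mathbb C\oplus\K)$ and let
$\Delta$ be the projection onto $\HS\otimes\K$. Suppose that
$G+G^*+G^*\Delta G=0=G+G^*+G\Delta G^*$. Then the equation whose time, creation, annihilation and
number coefficients are the four blocks of $G$ has a unique unitary adapted solution $U_t$ with
$U_0=1$. Moreover, for $v\in\HS$ the partial scalar product
${\cal M}(t)=\langle\psi(f)|U_t(v\otimes\psi(f'))\rangle\in\HS$ satisfies
\begin{equation}\label{ode}
 {\cal M}(t)=e^{\langle f,f'\rangle}v+\int_0^tK(t'){\cal M}(t')dt',\qquad
 K(t)=\langle(1,f(t))|G|(1,f'(t))\rangle .
\end{equation}

To apply it, define a bounded map $\Lambda$ from $\mathbb C\oplus\K$ to
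$\bigoplus_{\ep'}L^2(n_{\ep'}dE;\mathbb C^2\otimes\ell^2(\Omega))$ by
\[
 \Lambda(\alpha,f)_{\ep\om,\ep'}=\alpha\dl_{\ep,\ep'}\dl_{\om,0}+\sigma_\ep(E+\om)f_{\ep\om,\ep'},
 \qquad\hat f(t)=\Lambda(1,f(t)).
\]
Then $b_\ep\psi(f)=n_\ep\hat f_\ep\psi(f)$, so~(\ref{no}) is the equation with
$G=\Lambda^*R\Lambda$, and
\begin{equation}\label{K}
 K(t)=\sum_\ep\int dE\,n_\ep(E)\,\hat f_\ep(t,E)^*R(E)\hat f'_\ep(t,E).
\end{equation}
Since $\Lambda\Delta\Lambda^*=\sigma$, the conditions on $G$ follow from~(\ref{opt}). Thus $U_t$
exists and is unitary.

In~\cite{APV}, equation~(\ref{no}) is obtained from the white noise Hamiltonian
\[
 H(t)=\sum_\om D_\om\int dE\Bigl[\sum_{\ep,\om_1}\mu_\ep B^+_{0,\ep}(\om_1)B_{1,\ep}(\om_1-\om)
 +B_{1,0}(-\om)+B^+_{0,1}(\om)\Bigr]+{\rm h.c.}
\]
The normally ordered form of $\partial_tU_t=-iH(t)U_t$ is defined there by two rules. The first is
the causal commutation relation
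\[
 [b_\ep(E,t),b^+_{\ep'}(E',t')]=\dl_+(t'-t)\dl_{\ep,\ep'}\dl(E-E')n_\ep(E)\ga(E),
\]
understood entrywise, with $\int_0^t\dl_+(t'-t)Y(t')dt'=Y(t)$. The second is that $b_\ep(E,t)$
commutes with $U_{t'}$ for $t'<t$.

\begin{theorem}\label{t:no}
The normally ordered form of $\partial_tU_t=-iH(t)U_t$ is~{\rm(\ref{no})}.
\end{theorem}

\begin{proof}
The diagonal blocks of $\bD$ vanish, so $H(t)=\sum_\ep\int dE\,\mu_\ep b^+_\ep\bD b_\ep$. The
first rule gives $[b_\ep(t),H(t')]=\dl_+(t'-t)\ga\bD b_\ep(t')$. Commuting $b_\ep(t)$ with
$U_t=1-i\int_0^tH(t')U_{t'}dt'$ and using the second rule, we get
$(1+i\ga\bD)b_\ep U_t=U_tb_\ep$. Hence $-i\bD b_\ep U_t=RU_tb_\ep$, which gives~(\ref{no}).
\end{proof}

This theorem does not by itself say that $\Ul_{t/\la^2}$ converges. We now prove that it does,
without using the two rules.

\section{Collective Vectors}

Call $f$ {\it elementary} if it has one nonzero component
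$f_{\ep\om,\ep'}(t,E)=\phi(t)e^{-irE}$, with $\phi\in C_c((0,\infty))$ and $r\in\mathbb R$. A
{\it test function} is a finite sum of elementary ones. Test functions are dense in
$L^2(\mathbb R_+;\K)$, by uniqueness of the Fourier transform. To an elementary $f$ we attach the
trace class operator
\begin{equation}\label{F}
 F=\int du\,\phi(\la^2u)e^{-i\om u}|S_ug_\ep\rangle\langle S_{u+r}Lg_{\ep'}|,
\end{equation}
and we extend this additively. The operator attached to $f'$ is denoted $F'$. The collective
vector is
\[
 \Phi_f=\exp\bigl(\la B^+(F)\bigr)\Phi_0,\qquad\hbox{where }\
 B^+(|x\rangle\langle y|)=A^+(x)C^+(y).
\]
The exponent is the rescaled creation field of~\cite{APV}, smeared with $f$. The commutation
relations give
\begin{equation}\label{eig}
 A(x)\Phi_f=\la C^+(F^*x)\Phi_f,\qquad C(y)\Phi_f=\la A^+(Fy)\Phi_f .
\end{equation}

A vector depending on $\la$ and $s$ is {\it localized at time $s$} if it has the form
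$\sum_\ep\int S_{s+u}g_\ep\,\nu_\ep(du)$, where the complex measures $\nu_\ep$ are dominated by
one finite measure independent of $\la$ and $s$. It describes a particle which meets the system
near time $s$. Convolution with a finite measure preserves integrability, so by~(\ref{A1})
\begin{equation}\label{k}
 |\langle x,y\rangle|\le k(s-u)\quad\hbox{if $x$ is localized at $u$ and $y$ at $s$},
\end{equation}
with a bounded integrable function $k$ independent of $\la,s,u$.

\begin{lemma}\label{l:coll}
For small $\la$, the operators $L$, $(1-\theta\la^2L^2)^{-1/2}$, $F$ and $F^*$ are uniformly
bounded and preserve localization. As $\la\to0$,
$\langle\Phi_f,\Phi_{f'}\rangle\to e^{\langle f,f'\rangle}$ and $\|N^p\Phi_f\|=O(1)$ for every $p$.
\end{lemma}

\begin{proof}
On the spectrum of $H_1$ the function $e^{-\beta E/2}$ agrees with a Schwartz function. So
$L=\int l(u)S_udu$ with $l\in L^1$. This settles $L$ and, by the binomial series, the second
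operator. The operators $F,F^*$ preserve localization by~(\ref{F}) and~(\ref{k}). They are
uniformly bounded because
$\int|\langle S_ug_\ep,x\rangle|^2du\le\|\sigma_\ep\|_\infty\|x\|^2$, by Plancherel's theorem.

For elementary $f,f'$ the trace of $F^*F'$ vanishes unless their indices $\ep,\ep'$ agree, and
then
\[
 \la^2\Tr F^*F'=\iint dt\,du\,\overline{\phi(t)}\phi'(t+\la^2u)e^{i(\om-\om')t/\la^2-i\om'u}
 \langle g_\ep,S_ug_\ep\rangle\langle S_{u+r'}Lg_{\ep'},S_rLg_{\ep'}\rangle ,
\]
where $\phi',\om',r'$ are the data of $f'$. By dominated convergence, the Riemann--Lebesgue lemma
and Parseval's identity, this tends to $\langle f,f'\rangle$.

If $\cal F$ is viewed as the space of Hilbert--Schmidt operators on $\Gamma(\Ho)$, then $\Phi_f$
is the second quantization of $\la F$. Therefore
\[
 \langle\Phi_f,\Phi_{f'}\rangle=\det(1-\la^2F^*F')^{-1}
 =\exp\bigl(\la^2\Tr F^*F'+O(\la^2)\bigr),
\]
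since $\la^2F^*F'$ has trace norm $O(1)$ and operator norm $O(\la^2)$. The moment bounds follow
from $2^{(N-1)/2}\Phi_f=\Phi_{2f}$.
\end{proof}

By~(\ref{eig}), an annihilator $A$ or $C$ acting on a collective vector thus gains a factor $\la$,
in every norm $\|N^p\cdot\|$. In particular $q_\ep\Phi_f=O(\la)$ in all these norms.

\section{The Golden Rule at Small Density}\label{s:rule}

Fix test functions $f,f'$, a vector $v\in\HS$ and $t_0>0$. Put
\[
 \Psi_s=\Ul_s(v\otimes\Phi_{f'}),\qquad M_s=\langle\Phi_f|\Psi_s\rangle\in\HS .
\]
All error terms are in norm and are uniform for $0\le s\le t_0/\la^2$. For a field operator $X$ we
have Duhamel's formula
\begin{equation}\label{duh}
 X\Psi_s-\Ul_sX\Psi_0=i\int_0^s\Ul_sU^{(\la)*}_u[H_\la(u),X]\Psi_u\,du .
\end{equation}
The first lemma turns the field $c$ into one incoming particle.

\begin{lemma}\label{l:c}
One has $\|N^{1/2}\Psi_s\|=O(1)$. If $y$ is localized at $s$, then
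\begin{equation}\label{pull}
 c(y)\Psi_s=\la\,\Ul_sA^+\bigl((L+F')y\bigr)\Psi_0+O(\la^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa(s)=\sup_{u\le s}\|N^{1/2}\Psi_u\|$. By~(\ref{eig}),
$c(y)\Psi_0=\la A^+((L+F')y)\Psi_0$. So~(\ref{duh}), (\ref{comm}) and~(\ref{k})
give~(\ref{pull}) with error $O(\la^2\kappa(s))$; for $\theta=1$ there is no error at all. As
$C(y)=c(y)-\la A^+(Ly)$, it follows that $\|C(y)\Psi_s\|=O(\la\kappa(s))$.

Only the terms $\la D_\ep(s)A^+(x_\ep)C^+(Lx_\eb)$ of $H_\la(s)$ and their adjoints fail to
commute with $N$. Hence
\[
 \partial_s\|N^{1/2}\Psi_s\|^2\le4\la\|D\|\sum_\ep\|C(Lx_\eb)\Psi_s\|\,\|A^+(x_\ep)\Psi_s\|
 \le{\rm const}\cdot\la^2\kappa(s)^2 .
\]
Gronwall's inequality gives $\kappa(t_0/\la^2)=O(1)$.
\end{proof}

The system and one gas particle have the Hamiltonians $h_0=H_S+H_1$ and $h=h_0+V_1$ on
$\HS\otimes\Ho$, where $V_1=\sum_\ep D_\ep\otimes|g_\ep\rangle\langle g_\eb|$. Put
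\[
 V_1(u)=e^{iuh_0}V_1e^{-iuh_0},\qquad W(s,u)=e^{ish_0}e^{-i(s-u)h}e^{-iuh_0},
\]
so that $\partial_uW(s,u)=iW(s,u)V_1(u)$. If $w\in\HS$ and $z$ is localized at $s$, then
$\|V_1(u)(w\otimes z)\|\le{\rm const}\cdot k(s-u)\|w\|$. Consequently $W(s,-\infty)(w\otimes z)$
exists and
\begin{equation}\label{cook}
 \|(W(s,s-\tau)-W(s,-\infty))(w\otimes z)\|\le{\rm const}\cdot\|w\|\int_\tau^\infty k(u)\,du .
\end{equation}
The wave operator is $W=W(0,-\infty)$, and $W(s,-\infty)=e^{ish_0}We^{-ish_0}$. We write the
$T$-operator $T=V_1W$ as
\[
 -iT(w\otimes z)=\sum_\ep Q_\ep(z)w\otimes g_\ep,\qquad
 Q_\ep(z)w=-iD_\ep\langle g_\eb|W(w\otimes z)\rangle .
\]
Clearly $\|Q_\ep(z)\|\le{\rm const}\cdot\|z\|$.

The second lemma says that the incoming particle scatters as if it were alone. Define the
uniformly bounded map $J:\HS\otimes\Ho\to\HS\otimes{\cal F}$ by
$J(w\otimes x)=w\otimes A^+(x)\Phi_f$.

\begin{lemma}\label{l:one}
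If $z$ is localized at $s$ and $s\ge\la^{-1/2}$, then
\[
 J^*\Ul_sA^+(z)\Psi_0=W(s,-\infty)(M_s\otimes z)+o(1).
\]
\end{lemma}

\begin{proof}
Let $\tau=\la^{-1/2}$ and $s_0=s-\tau$. We have $q_\ep\Phi_f=O(\la)$ and
$a^+(x_\ep(u))\Phi_f=A^+(S_ug_\ep)\Phi_f+O(\la^2)$. With~(\ref{comm}) this gives
$H_\la(u)J=JV_1(u)+O(\la)$ in operator norm. So the $u$-derivative of $W(s,u)J^*\Ul_u$ is
$O(\la)$, and
\[
 J^*\Ul_sA^+(z)\Psi_0=W(s,s_0)J^*\Ul_{s_0}A^+(z)\Psi_0+O(\la\tau).
\]
Before time $s_0$ the particle is almost free: by~(\ref{duh}), (\ref{comm}), (\ref{k}) and
Lemma~\ref{l:c},
\[
 \Ul_{s_0}A^+(z)\Psi_0=A^+(z)\Psi_{s_0}+O\Bigl(\int_\tau^\infty k(u)\,du\Bigr).
\]
Next, $A(z)A^+(x)\Phi_f=\langle z,x\rangle\Phi_f+O(\la\|x\|)$. Taking adjoints gives
$J^*A^+(z)\Psi_{s_0}=M_{s_0}\otimes z+O(\la)$. Finally $M_{s_0}=M_s+O(\la\tau)$, again because
$q_\ep\Phi_f=O(\la)$. Now apply~(\ref{cook}), and note that $\la\tau\to0$ while $\tau\to\infty$.
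\end{proof}

\begin{theorem}\label{t:rule}
One has $\partial_sM_s=O(\la^2)$. For $s\ge\la^{-1/2}$,
\begin{equation}\label{rule}
 \la^{-2}\partial_sM_s=K_\la(s)M_s+o(1),\qquad
 K_\la(s)=\sum_\ep e^{isH_S}Q_\ep(S_{-s}z_\ep)e^{-isH_S},
\end{equation}
where $z_\ep=(L+F')(L+F^*)S_sg_\ep$.
\end{theorem}

\begin{proof}
Put $y_\ep=(L+F^*)S_sg_\ep$. By Lemma~\ref{l:coll}, $y_\ep$ and $z_\ep$ are localized at $s$.
From~(\ref{eig}) and $x_\ep=S_sg_\ep+O(\la^2)$ we get, in every norm $\|N^p\cdot\|$,
\[
 a(x_\ep)\Phi_f=\la C^+(y_\ep)\Phi_f+O(\la^3)=\la c^+(y_\ep)\Phi_f+O(\la^3).
\]
By~(\ref{ac}), $c^+$ commutes with $a^+$. Therefore
\[
 q_\ep^*\Phi_f=\la\,c^+(y_\ep)A^+(S_sg_\eb)\Phi_f+O(\la^3).
\]
Insert this in $\partial_sM_s=-i\sum_\ep D_\ep(s)\langle q_\ep^*\Phi_f|\Psi_s\rangle$ and
use~(\ref{pull}):
\[
 \partial_sM_s=-i\la^2\sum_\ep D_\ep(s)\bigl\langle S_sg_\eb\bigm|J^*\Ul_sA^+(z_\ep)\Psi_0
 \bigr\rangle+O(\la^3).
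\]
This is $O(\la^2)$, and Lemma~\ref{l:one} turns it into~(\ref{rule}).
\end{proof}

From here on only one-particle objects have to be computed.

\section{Connection with Scattering Theory}\label{s:T}

\begin{lemma}\label{l:T}
If $z$ is localized at $0$ and $\om,\om'\in\Omega$, then
\begin{equation}\label{QR}
 Q_\ep(z)_{\om-\om'}=\sum_{\ep'}\int dE\,R^{\ep,\ep'}_{\om,\om'}(E)\,
 \langle g_{\ep'},P_{E+\om'}z\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Let $\bg(w_0,w_1)=\sum_\ep w_\ep\otimes g_\ep$, so that $V_1=\bg\bd\bg^*$. Take $w\in P_m\HS$, and
put $e=e_m+\om'$ and $Z(E)=(\langle g_\ep,P_{E+\om'}z\rangle w)_\ep$. Then
$\bg^*e^{i\tau h_0}(w\otimes z)=\int e^{i\tau(E+e)}Z(E)dE$. In the absolutely convergent integral
\[
 W(w\otimes z)=w\otimes z-i\int_0^\infty e^{-i\tau h}V_1e^{i\tau h_0}(w\otimes z)\,d\tau
\]
insert a factor $e^{-\eta\tau}$ and integrate over $\tau$ first. With $\zeta=E+e+i\eta$ this gives
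\[
 \bg^*W(w\otimes z)=\lim_{\eta\downarrow0}\int dE\,
 \bigl[1+\bg^*(\zeta-h)^{-1}\bg\bd\bigr]Z(E).
\]
By the second resolvent identity, the bracket is the inverse of
$1-\bg^*(\zeta-h_0)^{-1}\bg\bd=1+i\ga^S(\zeta)\bd$. Apply $-iI_e\bd$ and use~(\ref{Ie}):
\[
 I_e\bigl(Q_\ep(z)w\bigr)_\ep=\lim_{\eta\downarrow0}\int dE\,R(E+i\eta)I_eZ(E)
 =\int dE\,R(E)\bigl(Z(E)\otimes|\om'\rangle\bigr).
\]
The $(\ep,\om)$ component of this equality is~(\ref{QR}) applied to $w$.
\end{proof}

Taking $z=L^2g_\ep$ and $\om=\om'=0$, and summing over $\ep$, we recover the drift formula
of~\cite{APV}:
\[
 -\sum_\ep\int dE\,n_\ep(E)R^{\ep,\ep}_{0,0}(E)
 =i\sum_kP_k\bigl(\Tr_{\Ho}e^{-\beta H_1}T\bigr)P_k .
\]

\section{The Low Density Limit}\label{s:lim}

\begin{theorem}\label{t:main}
Assume~{\rm(\ref{A1})} and~{\rm(\ref{A2})}, let $\theta=0$ or $1$, and let $U_t$ solve the
normally ordered equation~{\rm(\ref{no})}. For all test functions $f,f'$ and all $v\in\HS$,
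\[
 \lim_{\la\to0}\bigl\langle\Phi_f\bigm|\Ul_{t/\la^2}(v\otimes\Phi_{f'})\bigr\rangle
 =\bigl\langle\psi(f)\bigm|U_t(v\otimes\psi(f'))\bigr\rangle
\]
in the norm of $\HS$, uniformly on every interval $0\le t\le t_0$.
\end{theorem}

\begin{proof}
We average the oscillations in~(\ref{rule}). Let $s=t/\la^2$. For elementary $f$,
\[
 S_{-s}FS_s=e^{-i\om s}\int du\,\phi(t+\la^2u)e^{-i\om u}|S_ug_\ep\rangle\langle S_{u+r}Lg_{\ep'}|.
\]
When this operator or its adjoint acts on a vector localized at $0$, replacing $\phi(t+\la^2u)$ by
$\phi(t)$ costs $o(1)$, by~(\ref{k}) and dominated convergence. For a general test function this
replacement turns $S_{-s}(L+F)S_s$ into a finite sum $\sum_\om e^{-i\om s}\hat F_\om(t)$, with $L$
included in $\hat F_0$. The operators $\hat F_\om(t)$ are independent of $\la$ and continuous in
$t$. They and their adjoints preserve localization. A change of variable and Fourier inversion
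give, respectively,
\[
 S_u\hat F_\om=e^{i\om u}\hat F_\om S_u,\qquad
 \hat F_\om^*g_\ep=\sum_{\ep'}\hat f_{\ep\om,\ep'}(t,H_1)^*Lg_{\ep'} .
\]
Thus, with $z_{\ep\om\om'}(t)=\hat F'_{\om'}\hat F^*_\om g_\ep$,
\[
 K_\la(s)=\sum_{\ep,\om,\om'}e^{i(\om-\om')s}e^{isH_S}Q_\ep(z_{\ep\om\om'}(t))e^{-isH_S}+o(1).
\]
Moreover $\langle g_{\ep'},S_uz_{\ep\om\om'}\rangle
=e^{i\om'u}\langle\hat F'^*_{\om'}g_{\ep'},S_u\hat F^*_\om g_\ep\rangle$, which means that
\[
 \langle g_{\ep'},P_{E+\om'}z_{\ep\om\om'}\rangle=\sum_{\ep''}n_{\ep''}(E)\,
 \overline{\hat f_{\ep\om,\ep''}(t,E)}\,\hat f'_{\ep'\om',\ep''}(t,E).
\]
Comparing~(\ref{QR}) with~(\ref{K}), we find
$\sum_{\ep,\om,\om'}Q_\ep(z_{\ep\om\om'}(t))_{\om-\om'}=K(t)$.

For any bounded $X$, the mean of $e^{i\om s}e^{isH_S}Xe^{-isH_S}$ over a fixed interval of $t$
tends strongly to $X_\om$. Indeed, on $w\in P_m\HS$ this operator equals the orthogonal sum
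$\sum_ke^{i(\om+e_k-e_m)s}P_kXw$. Approximating the continuous functions $z_{\ep\om\om'}(t)$ and
${\cal M}(t)$ by step functions, we obtain
\[
 \int_0^t\bigl(K_\la(t'/\la^2)-K(t')\bigr){\cal M}(t')\,dt'\to0 .
\]
The convergence is uniform in $t\le t_0$, because the integrand is bounded. Now
Theorem~\ref{t:rule}, Lemma~\ref{l:coll} and~(\ref{ode}) give
\[
 M_{t/\la^2}-{\cal M}(t)=\int_0^tK_\la(t'/\la^2)\bigl(M_{t'/\la^2}-{\cal M}(t')\bigr)dt'+o(1).
\]
Since $K_\la$ is uniformly bounded, Gronwall's inequality completes the proof.
\end{proof}

\section{The Langevin Equation}\label{s:L}

Because the limit is unitary, observables need no further estimate. For $X\in{\bf B}(\HS)$ put
$j_t(X)=U_t^*XU_t$.

\begin{theorem}\label{t:L}
Under the assumptions of Theorem~\ref{t:main}, for all $t\ge0$ and $v,w\in\HS$,
\[
 \lim_{\la\to0}\bigl\langle w\otimes\Phi_f,\,U^{(\la)*}_{t/\la^2}X\Ul_{t/\la^2}
 (v\otimes\Phi_{f'})\bigr\rangle
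 =\bigl\langle w\otimes\psi(f),\,j_t(X)(v\otimes\psi(f'))\bigr\rangle .
\]
\end{theorem}

\begin{proof}
Given $\dl>0$, choose a finite sum $\chi=\sum_iv_i\otimes\psi(f_i)$, with test functions $f_i$,
within $\dl$ of $U_t(v\otimes\psi(f'))$. Put $\chi_\la=\sum_iv_i\otimes\Phi_{f_i}$. Expand the
square of the norm and use unitarity, Lemma~\ref{l:coll} and Theorem~\ref{t:main}. This gives
\[
 \|\Ul_{t/\la^2}(v\otimes\Phi_{f'})-\chi_\la\|\to\|U_t(v\otimes\psi(f'))-\chi\|<\dl .
\]
Treat $w\otimes\Phi_f$ in the same way. The matrix element of $X$ between the two finite sums
converges by Lemma~\ref{l:coll}, and $\dl$ is arbitrary.
\end{proof}

By the quantum It\^o formula~\cite{HP,Pa}, $j_t(X)$ satisfies the quantum stochastic equation whose
coefficients are the images under $j_t$ of the blocks of
\[
 XG+G^*X+G^*\Delta XG=\Lambda^*\Theta(X)\Lambda,\qquad\Theta(X)=XR+R^*X+R^*\sigma XR .
\]
The entries of $\Theta$ are the structure maps of the Langevin equation in Sec.~9 of~\cite{APV}.
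The coefficient of $dt$ is $\Theta_0(X)=\sum_\ep\int dE\,n_\ep\,\Theta^{\ep,\ep}_{0,0}(X)$. It has
the Lindblad form, since $X\mapsto R^*\sigma XR$ is completely positive and $\Theta(1)=0$
by~(\ref{opt}). Taking $\theta=1$ and $f=f'=0$, we obtain the master equation for the interaction
picture evolution $U(s)$ of the original model: in the weak operator topology,
\[
 \lim_{\xi\to0}\varphi^{(\xi)}\bigl(U(t/\xi)^*XU(t/\xi)\bigr)=e^{t\Theta_0}(X)
 \qquad\hbox{for all }t\ge0 .
\]

\section{Conclusions}

The normally ordered equation of the low density limit follows from the commutation
relation~(\ref{ac}), a Gronwall bound for the particle number, and one-particle scattering theory.
Unitarity replaces the uniform estimates of the iterated series. This is why neither the kinetic
time nor the interaction has to be small. The invertibility condition~(\ref{A2}) plays no part in
the many-body argument of Sec.~\ref{s:rule}. It enters through the coefficients $R(E)$ in which
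the limiting equation is written.

\section*{Appendix}

We construct $\Ul_s$ for fixed $\la$. Let $\Pi_n$ be the projection onto $N\le n$, and let $U^n_s$
be the propagator of the bounded, strongly continuous family $\Pi_nH_\la(s)\Pi_n$. The operator
$H_\la(s)$ is a finite sum of quadratic monomials with bounded coefficients, each changing $N$ by
at most two. Hence
$|\langle\Psi,[N^{2p},H_\la(s)]\Psi\rangle|\le2c_p\|N^p\Psi\|^2$, and so
$\|N^pU^n_s\Psi\|\le e^{c_ps}\|N^p\Psi\|$ for all $n$. On bounded time intervals Duhamel's formula
then gives
\[
 \|(U^n_s-U^{n'}_s)\Psi\|\le{\rm const}\cdot n^{-1}\|N^2\Psi\|,\qquad n'>n .
\]
By interpolation, for $\Psi\in\cal D$ the vectors $U^n_s\Psi$ converge in every norm
$\|N^p\cdot\|$. The same argument applies to the adjoints. The limit is therefore unitary,
preserves $\cal D$, and solves the Schr\"odinger equation in each of these norms.

\begin{thebibliography}{99}
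\bibitem{Du} R. D\"umcke, The low density limit for an $N$-level system interacting with a free
Bose or Fermi gas, {\it Commun. Math. Phys.} {\bf 97} (1985) 331--359.
\bibitem{FM} A. Frigerio and H. Maassen, Quantum Poisson processes and dilations of dynamical
semigroups, {\it Probab. Theory Related Fields} {\bf 83} (1989) 489--508.
\bibitem{AL} L. Accardi and Y. G. Lu, The low-density limit of quantum systems, {\it J. Phys. A}
{\bf 24} (1991) 3483--3512.
\bibitem{RAS} S. Rudnicki, R. Alicki and S. Sadowski, The low-density limit in terms of collective
squeezed vectors, {\it J. Math. Phys.} {\bf 33} (1992) 2607--2617.
\bibitem{ALV} L. Accardi, Y. G. Lu and I. V. Volovich, {\it Quantum Theory and Its Stochastic
Limit} (Springer, 2002).
\bibitem{APV1} L. Accardi, A. N. Pechen and I. V. Volovich, Quantum stochastic equation for the
low density limit, {\it J. Phys. A} {\bf 35} (2002) 4889--4902; arXiv:quant-ph/0108112.
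\bibitem{APV} L. Accardi, A. N. Pechen and I. V. Volovich, A stochastic golden rule and quantum
Langevin equation for the low density limit, {\it Infin. Dimens. Anal. Quantum Probab. Relat.
Top.} {\bf 6} (2003) 431--453; arXiv:math-ph/0206032.
\bibitem{P1} A. N. Pechen, Quantum stochastic equation for a test particle interacting with a
dilute Bose gas, {\it J. Math. Phys.} {\bf 45} (2004) 400--417; arXiv:math-ph/0303020.
\bibitem{P2} A. N. Pechen, White noise approach to the low density limit of a quantum particle in
a gas, {\it QP--PQ: Quantum Probab. White Noise Anal.} {\bf 18} (2005) 428--447;
arXiv:quant-ph/0607134.
\bibitem{G2} J. Gough, Quantum flows as Markovian limit of emission, absorption and scattering
interactions, {\it Commun. Math. Phys.} {\bf 254} (2005) 489--512.
\bibitem{AW} H. Araki and E. J. Woods, Representations of the canonical commutation relations
describing a nonrelativistic infinite free Bose gas, {\it J. Math. Phys.} {\bf 4} (1963) 637--662.
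\bibitem{G1} J. Gough, Quantum white noises and the master equation for Gaussian reference states,
arXiv:quant-ph/0309103.
\bibitem{C} J. M. Cook, Convergence to the M\o ller wave-matrix, {\it J. Math. and Phys.} {\bf 36}
(1957) 82--87.
\bibitem{RS} I. Rodnianski and B. Schlein, Quantum fluctuations and rate of convergence towards
mean field dynamics, {\it Commun. Math. Phys.} {\bf 291} (2009) 31--61.
\bibitem{HP} R. L. Hudson and K. R. Parthasarathy, Quantum Ito's formula and stochastic
evolutions, {\it Commun. Math. Phys.} {\bf 93} (1984) 301--323.
\bibitem{Pa} K. R. Parthasarathy, {\it An Introduction to Quantum Stochastic Calculus}
(Birkh\"auser, 1992).
\end{thebibliography}

\end{document}
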